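\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\UW}{\mathcal{UW}}
\newcommand{\PH}{\mathcal{PH}}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\p}[1]{\medskip\paragraph{{\bf #1}}}

\title{The Homology of Configuration Spaces of Wickets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the homology of the space of $n$ unknotted and unlinked arcs in upper half-space, which is the classifying space of Hilden's subgroup of the braid group $B_{2n}$. When the arcs are ordered and oriented, the integral cohomology ring is that of the pure braid group modulo the linking numbers of the arcs. When they are not, we find the homology in all degrees after inverting $2$, and show that in the limit it is that of the double loop space of an explicit wedge of spheres. For the untwisted group this holds integrally, and the spheres are counted by the Catalan numbers. We also show that the Hilden groups are duality groups and that the hyperelliptic handlebody groups are virtual duality groups.
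\end{abstract}

\maketitle

\section{Introduction}

A {\it wicket\/} is a semicircle in upper half-space $\R^3_+$ meeting the boundary plane orthogonally in two points, its {\it feet}. Brendle and Hatcher [BH] proved that the space $\W_n$ of configurations of $n$ disjoint wickets is aspherical, and that it is homotopy equivalent to the space of all smooth trivial tangles of $n$ arcs. Recording the feet embeds the {\it wicket group\/} $W_n=\pi_1\W_n$ in the braid group $B_{2n}$. Its image is Hilden's group [H], whose double cosets govern plat presentations of links [Bir]. They also proved that the subspace $\UW_n$ of wickets parallel to a fixed vertical plane is aspherical. Its fundamental group is the {\it untwisted wicket group\/} $UW_n$.

Presentations of these groups were found in [BH], [T1], [T2], and [BH] closes with some observations on their homological dimension. The purpose of this paper is to find their homology. We obtain analogs of the theorems of Arnold [A], F.~Cohen [C] and Segal [S] on configurations of points in the plane.

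The {\it pure Hilden group\/} is $PH_n=W_n\cap PB_{2n}$, where $PB_{2n}$ is the pure braid group. Call the feet of the $i$th wicket $i^-$ and $i^+$. By Arnold's theorem, $H^*(PB_{2n};\Z)$ is the exterior algebra on the winding classes $\omega(e,f)=\omega(f,e)$ of pairs of distinct feet, modulo the relations
$$
\omega(e,f)\,\omega(f,g)+\omega(f,g)\,\omega(g,e)+\omega(g,e)\,\omega(e,f)=0 .
$$
The linking number of the $i$th and $j$th components of the plat closure of a pure braid is given, up to sign, by the class
$$
\ell_{ij}=\omega(i^+,j^+)-\omega(i^+,j^-)-\omega(i^-,j^+)+\omega(i^-,j^-).
$$
This vanishes on $PH_n$. It turns out that nothing else is lost on restriction, and nothing new appears.

\begin{main}\label{ring}
Restriction induces an isomorphism of rings
$$
H^*(PB_{2n};\Z)/(\ell_{ij}: i\ne j)\ \cong\ H^*(PH_n;\Z).
$$
This ring is free abelian, with Poincar\'e polynomial $(1+t)^n\prod_{k=n+1}^{2n-1}(1+kt)$.
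\end{main}

\p{Unordered wickets.} The homology of $W_n$ and $UW_n$ is best described for all $n$ at once. We use modules graded by degree and by a second grading called {\it weight}, which counts wickets. In Poincar\'e series, $t$ marks degree and $x$ marks weight. If $V$ is such a module, $B_k$ acts on $V^{\otimes k}$ by permuting the factors with the usual signs, and we give $H_*(B_k;V^{\otimes k})$ the total degree.

A {\it planar tree\/} is a rooted tree with a linear order on the children of each vertex. The number of planar trees with $m$ edges is the Catalan number $c_m$. Let $V^u$ be the free abelian group on all planar trees, a tree with $m$ edges having degree $m$ and weight $m+1$. Let $V$ be the free $\Z[\frac12]$-module whose Poincar\'e series $v(x,t)$ is the unique power series solution of
\begin{equation}\label{rec}
v(x,t)=\frac{x(1+t)}{2}\left(\frac1{1-t\,v(x,t)}+\frac{1-t\,v(x,t)}{1+t^2\,v(x^2,-t^2)}\right).
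\end{equation}
This begins $x(1+t)+x^3t^3(1+t)^2+x^4t^3(1+t)^3+\cdots$. In each degree $m$ the module $V$ has finite rank $d_m$, and $d_0,d_1,d_2,d_3$ are $1,1,0,2$. Write $W_\infty$ and $UW_\infty$ for the direct limits obtained by adding wickets off to one side.

\begin{main}\label{unordered}
There are isomorphisms preserving degree and weight
$$
\bigoplus_n H_*(UW_n;\Z)\cong\bigoplus_k H_*\bigl(B_k;(V^u)^{\otimes k}\bigr),\qquad
\bigoplus_n H_*(W_n;\Z[\tfrac12])\cong\bigoplus_k H_*(B_k;V^{\otimes k}).
$$
In the limit, with $\Omega^2_0$ denoting a component of the double loop space,
\begin{align*}
H_*(UW_\infty;\Z)&\cong H_*\Bigl(\Omega^2_0\bigvee_{m\ge0}(S^{m+2})^{\vee c_m};\Z\Bigr),\\
H_*(W_\infty;\Z[\tfrac12])&\cong H_*\Bigl(\Omega^2_0\bigvee_{m\ge0}(S^{m+2})^{\vee d_m};\Z[\tfrac12]\Bigr).
\end{align*}
\end{main}

The isomorphisms come from chain equivalences, so they persist with field coefficients, of characteristic other than $2$ in the case of $W_n$. The right sides then have explicit bases by [C]. For example, the rational Betti numbers of $W_\infty$ begin $1,2,2,5$. This contrasts with the ring group, the motion group of the trivial link, which is a quotient of $W_n$ and is rationally acyclic [W].

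We do not determine the $2$-torsion in $H_*(W_n;\Z)$, and we do not claim that the isomorphisms in Theorem~\ref{unordered} are induced by maps of spaces.

\p{Duality.} A group $G$ with a finite classifying space is a {\it duality group\/} of dimension $d$ if $H^*(G;\Z G)$ is torsionfree and concentrated in degree $d$; see [BE].

\begin{main}\label{duality}
The groups $UW_n$ and $W_n$ are duality groups of dimensions $n-1$ and $2n-1$. For $g\ge2$, the hyperelliptic handlebody group of genus $g$ has a finite-index subgroup which is a duality group of dimension $2g-1$.
\end{main}

We also confirm that there is a finite $K(W_n,1)$ of dimension $2n-1$, as was suggested in [BH].

\p{Related work.} The closest earlier results concern rings. The cohomology ring of the pure untwisted ring group $PU\!R_n$ was conjectured by Brownstein and Lee [BL] and computed by Jensen, McCammond and Meier [JMM]. We will see that it is a subring and a direct summand of the ring in Theorem~\ref{ring}. Griffin [G] used decompositions indexed by rooted forests to compute the homology of symmetric automorphism groups of free products. Duality for $PU\!R_n$ was proved in [BMMM], and virtual duality for the full handlebody group by Petersen and Wade [PW].

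\p{Method.} Brendle and Hatcher obtained a presentation of $PU\!R_n$ from the strata of codimension at most two where coplanar rings are nested. They pointed out that for wickets the open stratum is no longer simply-connected, its fundamental group being a pure braid group. We follow this stratification through all codimensions. Every stratum is a planar configuration space up to homotopy, and the strata contribute independently to cohomology (Section~\ref{strata}). Comparing ranks with an algebraic normal form gives Theorem~\ref{ring} (Section~\ref{rings}). The same strata show that the homology is free over that of the little disks operad, which leads to Theorem~\ref{unordered} (Sections~\ref{disks} and~\ref{count}). With group ring coefficients they give Theorem~\ref{duality} (Section~\ref{dimension}).

\section{Nesting Strata.}\label{strata}

Let $\PH_n$ be the space of configurations of $n$ ordered and oriented wickets. The signed permutation group $\Sigma_n^\pm$ acts freely on it with quotient $\W_n$, and it is a $K(PH_n,1)$. The directions from $i^-$ to $i^+$ define a map to the torus $T^n$. Let $\U_n$ be the fiber where all wickets point in the positive $y$-direction, so that $\U_n/\Sigma_n=\UW_n$. Besides asphericity, the main fact we need from [BH] is that
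\begin{equation}\label{fib}
\U_n\longrightarrow\PH_n\longrightarrow T^n
\end{equation}
is a homotopy fiber sequence. It is obtained from the quasifibration in [BH, Sections 2 and 5] by passing to a finite cover of the base.

In $\U_n$ the feet of the $i$th wicket are $i^-=(x_i,p_i)$ and $i^+=(x_i,q_i)$ with $p_i<q_i$. These coordinates make $\U_n$ an open subset of $\R^{3n}$. Feet with the same $x$-coordinate are ordered by their $y$-coordinates. Two wickets with $x_i=x_j$ span intervals which are either disjoint or nested, and we say $i$ is {\it under\/} $j$ if $x_i=x_j$ and $p_j<p_i<q_i<q_j$. A wicket which is under no other is {\it outermost}.

By a {\it planar forest\/} we mean an unordered set of planar trees whose vertex sets partition $\{1,\dots,n\}$. Each configuration determines a planar forest. The roots are the outermost wickets, the parent of any other wicket is the smallest wicket that it is under, and children are ordered in the $y$-direction. Let $N_F$ be the set of configurations with forest $F$.

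For $I\subset\{1,\dots,n\}$, let $Z_I\subset\U_n$ be the locus where the $x_i$ with $i\in I$ are all equal. This is a closed submanifold of codimension $|I|-1$, cut out by linear equations, and we coorient it using these equations. The order of the feet of the wickets in $I$ is locally constant on $Z_I$. Hence for a planar tree $T$ on $I$, the set $X_T\subset Z_I$ where these wickets, taken by themselves, have tree $T$ is a union of components of $Z_I$. For a planar forest $F=\{T_1,\dots,T_k\}$ we put
$$
X_F=X_{T_1}\cap\dots\cap X_{T_k}.
$$
The intersection is transverse, so $X_F$ is a closed cooriented submanifold of codimension $n-k$. Let $r_F\colon\U_n\to\Conf_k$ record the feet $i^-$ of the roots of $F$, where $\Conf_k$ is the space of $k$ distinct ordered points in $\R^2$. Finally, let $O_k\subset\U_n$ be the set of configurations with at least $k$ outermost wickets, so that
$$
\varnothing=O_{n+1}\subset O_n\subset\dots\subset O_1=\U_n .
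$$

\begin{lem}\label{stratum}
The set $O_k$ is open, and $O_k-O_{k+1}$ is the disjoint union of the sets $N_F=X_F\cap O_k$ over the planar forests $F$ with $k$ trees. The restriction $r_F\colon N_F\to\Conf_k$ is a homotopy equivalence.
\end{lem}

\begin{proof}
In a configuration in $X_F$ only the roots of $F$ can be outermost. If they all are, there is no nesting between wickets from different trees, so the configuration has forest $F$. Thus $N_F=X_F\cap O_k$. It also follows that the complement of $O_k$ is the union of the closed sets $X_F$ for forests with fewer than $k$ trees.

The roots of a configuration in $N_F$ span $k$ disjoint parallel segments in the plane. The positions of the remaining feet, measured as fractions of these segments, range over a fixed convex set. So $N_F$ is equivalent to the space of such segments. When the initial points of the segments are given, the allowed lengths form a convex set. We can therefore deform all lengths linearly to half the minimum distance between initial points, or to $1$ if $k=1$.
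\end{proof}

The Thom isomorphism now gives, for any local coefficient system $M$ on $\U_n$,
\begin{equation}\label{thom}
H^q(O_k,O_{k+1};M)\cong\bigoplus_F H^{q-(n-k)}(N_F;M),
\end{equation}
where $F$ runs over the planar forests with $k$ trees. The same holds in homology. Coefficients will be $\Z$ unless otherwise indicated. Write $[X]$ for the cohomology class dual to a closed cooriented submanifold $X$, and let $C(x)=\sum c_mx^m$ be the Catalan series, characterized by $C=1/(1-xC)$.

\begin{prop}\label{basis}
The group $H^*(\U_n)$ is free abelian. A basis consists of the classes $[X_F]\,r_F^*(y)$, where $F$ runs over all planar forests and $y$ runs over a basis of $H^*(\Conf_k)$, with $k$ the number of trees in $F$. The Poincar\'e polynomial is $\prod_{j=n+1}^{2n-1}(1+jt)$, and the total rank is $n!\,c_n$.
\end{prop}

\begin{proof}
Since $X_F$ misses $O_{k+1}$, its Thom class lifts $[X_F]\,r_F^*(y)$ to $H^*(\U_n,O_{k+1})$. By Lemma~\ref{stratum} and \eqref{thom}, these lifts restrict to a basis of $H^*(O_k,O_{k+1})$. So the sequence of each triple $(\U_n,O_k,O_{k+1})$ breaks into split short exact sequences, and the first two statements follow by induction on $k$.

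The Poincar\'e polynomial of $\Conf_k$ is $\prod_{j=1}^{k-1}(1+jt)$. The exponential generating function of labeled planar trees, with $t$ marking edges, is $xC(tx)$. Hence the exponential generating function of the Poincar\'e polynomials of the spaces $\U_n$ is
$$
\sum_k\frac{(xC(tx))^k}{k!}\prod_{j=1}^{k-1}(1+jt)=\bigl(1-txC(tx)\bigr)^{-1/t}=C(tx)^{1/t}.
$$
Setting $t=1$ gives the total rank. By Lagrange inversion the coefficient of $x^n/n!$ in $C(x)^s$ is $s\prod_{j=n+1}^{2n-1}(s+j)$, which gives the product formula.
\end{proof}

\begin{prop}\label{generate}
The ring $H^*(\U_n)$ is generated by the winding classes $\omega(e,f)$.
\end{prop}

\begin{proof}
The classes $r_F^*(y)$ are polynomials in winding classes, and $[X_F]$ is up to sign the product of the classes of its trees. So it suffices to treat $[X_T]$ for a planar tree $T$ on a set $I$, which we do by induction on $|I|$. If $|I|=1$ the class is $1$.

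A locally constant function $\varphi\colon Z_I\to\Z$ determines a class $[\varphi]\in H^{|I|-1}(\U_n)$, linearly in $\varphi$. If $I$ and $J$ have exactly one element in common, then $Z_I$ and $Z_J$ meet transversely in $Z_{I\cup J}$, and $[\varphi][\psi]=\pm[\varphi\psi]$. If $e$ is a foot of the $j$th wicket and $i\ne j$, then $\omega(i^-,e)=\pm[\chi_e]$, where $\chi_e$ is the function on $Z_{\{i,j\}}$ which is $1$ where $i^->e$ and $0$ elsewhere. Indeed, the support of $\chi_e$ is the preimage of a regular value of the direction from $e$ to $i^-$.

Let $i$ be the vertex of $T$ for which $i^-$ comes last on $X_T$. No wicket of $T$ is under $i$, so deleting $i$ leaves a planar tree $T'$. Let $e<f$ be the consecutive feet of $T'$ between which $i^-$ lies. Then $f=j^+$ for some $j$ with $j^-<i^-$. Conversely, take any configuration in $X_{T'}\cap Z_I$ with $e<i^-<f$. Since wicket $i$ cannot cross wicket $j$, we have $i^+<f$, so the configuration lies in $X_T$. Thus the characteristic function of $X_T$ is that of $X_{T'}$ multiplied by $\chi_e-\chi_f$, and
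$$
[X_T]=[X_{T'}]\,\bigl(\pm\omega(i^-,e)\pm\omega(i^-,f)\bigr).\qedhere
$$
\end{proof}

The winding classes are defined on all of $\PH_n$, and the classes $\theta_i=\omega(i^-,i^+)$ are pulled back from the standard generators of $H^1(T^n)$. So the Leray--Hirsch theorem applies to \eqref{fib} and gives:

\begin{cor}\label{LH}
The Serre spectral sequence of \eqref{fib} has trivial local coefficients and collapses. The ring $H^*(\PH_n)$ is generated by the winding classes. It is a free module over the exterior algebra $\Lambda(\theta_1,\dots,\theta_n)$, and its quotient by the $\theta_i$'s is $H^*(\U_n)$. \qed
\end{cor}

\section{The Cohomology Ring.}\label{rings}

Let $A_n=H^*(PB_{2n})/(\ell_{ij})$, and let $A_n^u=A_n/(\theta_1,\dots,\theta_n)$. Regard feet as complex numbers and wickets as geodesics in hyperbolic space. Two wickets with distinct feet intersect exactly when the cross-ratio
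$$
\frac{(i^+-j^+)(i^--j^-)}{(i^+-j^-)(i^--j^+)}
$$
is real and negative, as one sees by moving $i^+$ and $i^-$ to $0$ and $\infty$. On $\PH_n$ this function therefore has a continuous logarithm, so its winding class $\ell_{ij}$ is zero. Corollary~\ref{LH} then gives surjections
\begin{equation}\label{surj}
A_n\to H^*(\PH_n),\qquad A_n^u\to H^*(\U_n).
\end{equation}
We will prove that they are isomorphisms by bounding the size of $A_n^u$.

\p{Relations.} For $i\ne j$ put
$$
b_{ij}=b_{ji}=\omega(i^-,j^-),\qquad a_{ij}=\omega(i^-,j^+)-\omega(i^-,j^-).
$$
Choose a foot of each wicket, and let $\varepsilon_i$ be $0$ or $1$ according as the chosen foot is $i^-$ or $i^+$. Since $\ell_{ij}=0$, the winding class of the chosen feet of $i$ and $j$ is $b_{ij}+\varepsilon_ia_{ji}+\varepsilon_ja_{ij}$. So the $a$'s and $b$'s generate $A^u_n$. For distinct $i,j,k$ they satisfy:
\begin{enumerate}
\item[(R1)] the product of any two of $b_{ij},a_{ij},a_{ji}$ is zero;
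\item[(R2)] $b_{ij}b_{jk}+b_{jk}b_{ki}+b_{ki}b_{ij}=0$;
\item[(R3)] $b_{jk}a_{ki}-b_{jk}a_{ji}=b_{ij}a_{ki}-b_{ik}a_{ji}+a_{ji}a_{ki}$;
\item[(R4)] $a_{kj}a_{ji}=(a_{kj}-a_{ij})\,a_{ki}$.
\end{enumerate}
For (R1), Arnold's relation and $\theta_j=0$ give $\omega(e,j^-)\,\omega(e,j^+)=0$ for $e=i^\pm$, and we can interchange $i$ and $j$. For the others, write Arnold's relation for the chosen feet of $i,j,k$ and expand it using $\varepsilon^2=\varepsilon$. The constant term is (R2), the coefficient of $\varepsilon_i$ is (R3), and the coefficient of $\varepsilon_i\varepsilon_j$ is (R4). The last of these is the relation of Brownstein and Lee [BL].

Filter $A^u_n$ by the powers of the ideal generated by the $a$'s. Let $\bar A_n$ be the exterior algebra on the $a$'s and $b$'s modulo (R1)--(R4), but with the term $a_{ji}a_{ki}$ omitted from (R3). Then $\bar A_n$ maps onto the associated graded ring of $A^u_n$. From now on (R3) refers to this shortened relation.

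\p{A normal form.} Draw a monomial in $\bar A_n$ as a graph on $\{1,\dots,n\}$, with an undirected edge for $b_{ij}$ and an arrow from $i$ to $j$ for $a_{ij}$. Say that the edges $b_{ij}$ and $a_{ij}$ {\it leave\/} $i$. Thus an undirected edge leaves both its ends. Relations (R2), (R3) and (R4) are the three cases of the following rule.
\begin{itemize}
\item[$(*)$] The product of two edges leaving $k$, with distinct other ends $i$ and $j$, is a linear combination of products in which one edge joins $i$ and $j$ and the other leaves $k$ and ends at $i$ or $j$.
\end{itemize}
The {\it blocks\/} of a monomial are the components of the graph that remains when its arrows are deleted. Call a monomial {\it rooted\/} if its graph has no cycles and at most one arrow starts in each block. Each component of a rooted monomial has exactly one block in which no arrow starts, its {\it root block}, and all its arrows point toward this block.

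\begin{lem}\label{rooted}
The rooted monomials span $\bar A_n$.
\end{lem}

\begin{proof}
First we show, by induction on the length, that the product of the edges of a cycle is zero. For length two this is (R1). In a longer cycle, if both edges at some vertex leave that vertex, then $(*)$ expresses the product in terms of multiples of shorter cycles. Otherwise each vertex of the cycle is the head of one of its edges. There are as many edges as vertices, so the cycle consists of coherently directed arrows. Then (R4) makes it a multiple of a shorter cycle.

It remains to show that a tree is a combination of rooted trees on the same vertices, and we do this by induction on the number of vertices. Call a vertex {\it free\/} if it has valence one and its edge leaves it. A tree with a free vertex is handled by deleting that vertex, rewriting what remains, and restoring the vertex, since the last step preserves rootedness.

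Suppose a tree with at least two vertices has no free vertex. Then it has at least three vertices, and it has a vertex $j$ of valence one whose edge is an arrow $a_{kj}$. By induction we may assume that the tree obtained by deleting $j$ is rooted. This smaller tree has a free vertex, for instance a vertex farthest from a chosen vertex of the root block. If that vertex is not $k$, it is free in the whole tree. If it is $k$, then in the whole tree $k$ has exactly two edges, both leaving it, and $(*)$ gives a combination of trees in which $k$ is free.
\end{proof}

The {\it depth\/} of a vertex in a rooted monomial is the number of arrows between it and its root block. The depth of the monomial is the sum of the depths of its vertices. Filter $\bar A_n$ by the spans of the rooted monomials of depth at most $d$.

Suppose a rooted monomial contains $b_{jk}a_{ki}$, and apply (R3). In each term on the right, the block of $j$ and $k$ has been cut in two and one part has been merged with the block of $i$. These terms are rooted and have smaller depth. So modulo smaller depth we can replace $b_{jk}a_{ki}$ by $b_{jk}a_{ji}$. In other words, the tail of an arrow can be moved freely within its block.

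Define a {\it shape\/} to be a partition of $\{1,\dots,n\}$ into blocks, together with a choice, for some of the blocks, of a target vertex in another block, such that the resulting directed graph on the blocks has no cycles. For a finite set $B$ let $\lambda(B)$ be the top cohomology group of the space of planar configurations labeled by $B$. It is spanned by the trees in the classes $b_{ij}$ on $B$, subject to (R2), and it is free of rank $(|B|-1)!$. Put
$$
E_n=\bigoplus_{\text{shapes}}\ \Bigl(\bigotimes_{B}\lambda(B)\Bigr)\otimes\Bigl(\bigotimes_{B\text{ with a target}}\Z\, a_B\Bigr),
$$
where each symbol $a_B$ has degree one. We have shown that sending $a_B$ to an arrow from any vertex of $B$ to the target of $B$ defines a surjection from $E_n$ to the associated graded group of $\bar A_n$.

\begin{proof}[Proof of Theorem~\ref{ring}]
Let $Y(x)$ be the exponential generating function for the rank of the part of $E_n$ coming from connected shapes. The generating function for all of $E_n$ is then $e^Y$. A connected shape consists of a root block with an arbitrary set of connected shapes attached to each of its vertices. Hence
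$$
Y=\sum_{s\ge1}(s-1)!\,\frac{(xe^Y)^s}{s!}=-\log(1-xe^Y).
$$
This says that $e^Y=C(x)$, so $E_n$ has rank $n!\,c_n$.

It follows that $A^u_n$ is generated as an abelian group by $n!\,c_n$ elements. The ideal generated by the $\theta_i$'s is nilpotent, so lifts of these elements generate $A_n$ over $\Lambda(\theta_1,\dots,\theta_n)$, and $A_n$ is generated as an abelian group by $2^nn!\,c_n$ elements. By Proposition~\ref{basis} and Corollary~\ref{LH}, the targets of the surjections \eqref{surj} are free abelian of exactly these ranks. So both maps are isomorphisms, and the Poincar\'e polynomial is as stated.
\end{proof}

The count also shows that the intermediate surjections are isomorphisms. This lets us read off the action of $\Sigma^\pm_n$.

\begin{cor}\label{rep}
As a graded representation of $\Sigma_n^\pm$,
$$
H^*(\PH_n;\Q)\cong\Lambda(\theta_1,\dots,\theta_n)\otimes E_n\otimes\Q .
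$$
On the right, permutations act by relabeling. Reversing the $i$th wicket fixes the $\theta$'s and acts on the summand of a shape by $(-1)^m$, where $m$ is the number of blocks with target $i$.
\end{cor}

\begin{proof}
Interchanging $i^-$ and $i^+$ sends $a_{ji}$ to $-a_{ji}$ and $b_{ij}$ to $b_{ij}+a_{ji}$, and fixes the other generators. So it preserves the filtration of $A_n$ by powers of $(\theta_1,\dots,\theta_n)$ and the filtration of $A_n^u$ by the number of $a$'s. On $\bar A_n$ it multiplies each monomial by the stated sign, so it preserves the depth filtration too. Permutations preserve all three filtrations. A rational representation of a finite group is isomorphic to its associated graded.
\end{proof}

\p{Comparison with rings.} Doubling wickets to rings gives a homomorphism $\pi_1\U_n\to PU\!R_n$. By the proof of Proposition~\ref{generate}, $\pm a_{ij}$ is dual to the locus where $i$ is under $j$. It is therefore the pullback of the class that counts passages of the $i$th ring through the $j$th. By [JMM], $H^*(PU\!R_n)$ is free abelian of total rank $(n+1)^{n-1}$. This is also the number of shapes whose blocks are all singletons, and the corresponding monomials in the $a$'s are part of a basis of $H^*(\U_n)$. Hence $H^*(PU\!R_n)$ maps isomorphically onto a direct summand of $H^*(\U_n)$. The same holds for $H^*(PH_n)$, since doubling extends to a homomorphism $PH_n\to PU\!R_n$ by [BH, Section 2].

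\section{Unordered Wickets.}\label{disks}

In this section we require all feet to lie in the open unit disk. Dilating toward the origin shows that this changes neither the homotopy types of our spaces and strata nor the fiber sequence \eqref{fib}. We write $\U_I$ and $\PH_I$ when the wickets are labeled by a finite set $I$.

Let $\D(k)\simeq\Conf_k$ be the space of $k$ little disks in the unit disk. Each wicket lies above the segment joining its feet, so we can insert a configuration into each little disk. For a partition of $\{1,\dots,n\}$ into sets $I_1,\dots,I_k$ this gives a map
$$
\mu\colon\D(k)\times\PH_{I_1}\times\dots\times\PH_{I_k}\to\PH_n,
$$
and likewise for $\U$. These maps define an action of the little disks operad which commutes with relabeling and reversing wickets.

If $Q=\{Q(n)\}_{n\ge1}$ is a sequence of graded $\Sigma_n$-modules, define
$$
\F(Q)(n)=\bigoplus_{\{I_1,\dots,I_k\}}H_*(\D(k))\otimes Q(I_1)\otimes\dots\otimes Q(I_k),
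$$
the sum being over all partitions into nonempty sets. Equivariant maps from $Q(n)$ to $H_*(\U_n)$ or $H_*(\PH_n)$ extend to $\F(Q)(n)$ by means of $\mu$.

\begin{prop}\label{free}
There are free graded $\Z\Sigma_n$-submodules $Q^u(n)\subset H_*(\U_n)$ and $Q(n)\subset H_*(\PH_n)$ for which the maps
$$
\F(Q^u)(n)\to H_*(\U_n),\qquad \F(Q)(n)\to H_*(\PH_n)
$$
are isomorphisms. The module $Q^u(n)$ lies in degree $n-1$, and has one $\Z\Sigma_n$-generator for each planar tree with $n$ vertices.
\end{prop}

\begin{proof}
The short exact sequences in the proof of Proposition~\ref{basis} consist of finitely generated free abelian groups. Dualizing them, we see that the groups $H_*(O_k)$ filter $H_*(\U_n)$ with quotients $H_*(O_k,O_{k+1})$. The last quotient $H_*(\U_n,O_2)$ lies in degree $n-1$ and has a basis indexed by labeled planar trees. The group $\Sigma_n$ permutes these trees freely, so this quotient is a free $\Z\Sigma_n$-module. Let $Q^u(n)$ be the image of an equivariant section.

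For a partition into $k$ sets, $\mu$ has image in $O_k$. It meets $N_F$, for $F$ with $k$ trees, only if these trees $T_1,\dots,T_k$ have vertex sets $I_1,\dots,I_k$. In that case $\mu$ is transverse to $N_F$, since it merely rescales the differences $x_i-x_j$ within each $I_s$, and
$$
\mu^{-1}(N_F)=\D(k)\times N_{T_1}\times\dots\times N_{T_k}.
$$
Each $N_{T_s}$ is contractible, so by Lemma~\ref{stratum} this preimage maps to $N_F$ by a homotopy equivalence. By naturality of \eqref{thom}, the part of $\F(Q^u)(n)$ indexed by partitions into $k$ sets maps isomorphically to $H_*(O_k,O_{k+1})$. This proves the untwisted case.

By Corollary~\ref{LH}, the Serre filtration of $H_*(\PH_n)$ has associated graded group $H_*(T^n)\otimes H_*(\U_n)$. The submodule $H_*(T^n)\otimes Q^u(n)$ is free over $\Z\Sigma_n$ in each bidegree, and we let $Q(n)$ be an equivariant lift of it. The maps $\mu$ commute with the projections to $T^n$, so they respect Serre filtrations. On associated graded groups, $\F(Q)(n)\to H_*(\PH_n)$ is the untwisted isomorphism tensored with $H_*(T^n)$. So it too is an isomorphism.
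\end{proof}

To pass to $\W_n$ we need generators that are also invariant under reversing wickets. This is the step where $2$ has to be inverted.

\begin{lem}\label{half}
With coefficients $R=\Z[\frac12]$, the modules $Q(n)$ in Proposition~\ref{free} can be chosen to be projective $R\Sigma_n^\pm$-submodules.
\end{lem}

\begin{proof}
Let $K(n)\subset H_*(\PH_n;R)$ be the sum of the images of the maps $\mu_*$ with $k\ge2$. This is a $\Sigma^\pm_n$-submodule. By associativity of the operad action, it corresponds to the part of $\F(Q)(n)\otimes R$ with $k\ge2$. So the quotient by $K(n)$ is free over $R\Sigma_n$. The index of $\Sigma_n$ in $\Sigma_n^\pm$ is invertible in $R$, so the quotient is projective over $R\Sigma_n^\pm$. Let $Q'(n)$ be an invariant graded complement to $K(n)$. By induction on $n$, the map $\F(Q')(n)\to H_*(\PH_n;R)$ is onto. Its source and target are free $R$-modules of the same finite rank, so it is an isomorphism.
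\end{proof}

We can now treat both cases together. Let $(X_n,G_n,R)$ be either $(\U_n,\Sigma_n,\Z)$ or $(\PH_n,\Sigma_n^\pm,\Z[\frac12])$, and write $Q(n)$ for the projective $RG_n$-module of generators. The coinvariants
$$
M=\bigoplus_{n\ge1}Q(n)_{G_n}
$$
form a free $R$-module, graded by degree and by the weight $n$. In the untwisted case $M=V^u$. In both cases the degree zero part of $M$ is generated by the class $e$ of a single wicket.

\begin{prop}\label{chain}
There is a weight-preserving quasi-isomorphism of algebras over the singular chains of the little disks operad
$$
\bigoplus_{k\ge0} C_*(\D(k))\otimes_{\Sigma_k}M^{\otimes k}\longrightarrow\bigoplus_{n\ge0}C_*(X_n/G_n;R).
$$
\end{prop}

\begin{proof}
Since $Q(n)$ is projective, it lifts equivariantly to the cycles in $C_*(X_n;R)$. Using the shuffle product and $\mu$ we get a $G_n$-equivariant chain map
$$
\bigoplus_{\{I_1,\dots,I_k\}}C_*(\D(k))\otimes Q(I_1)\otimes\dots\otimes Q(I_k)\longrightarrow C_*(X_n;R).
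$$
By Proposition~\ref{free} and Lemma~\ref{half}, this is a quasi-isomorphism. The target is a complex of free $RG_n$-modules. Since $\Sigma_k$ acts freely on $\D(k)$, the source is in each degree a sum of modules induced from projective modules over subgroups $G_{n_1}\times\dots\times G_{n_k}$, so it is projective. The map is therefore an equivariant chain homotopy equivalence. Taking coinvariants gives the map in the statement. It respects the operad action because the shuffle product is associative and graded commutative.
\end{proof}

The space $\D(k)/\Sigma_k$ is a $K(B_k,1)$, so the left side in Proposition~\ref{chain} has homology $\bigoplus_kH_*(B_k;M^{\otimes k})$. This is the first part of Theorem~\ref{unordered}, with $M$ in place of $V$.

\p{Passing to the limit.} Let $S$ be a wedge of spheres whose reduced homology over $R$ is $M$. It has exactly one summand $S^0$. Let $\D S$ be the free little disks algebra on the based space $S$. Choosing cycles for the spheres defines an algebra map from the left side in Proposition~\ref{chain} to $C_*(\D S;R)$. This is also a quasi-isomorphism, because the filtration of $\D S$ by the number of disks has quotients $\D(k)_+\wedge_{\Sigma_k}S^{\wedge k}$. So we have an isomorphism of rings
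$$
\bigoplus_nH_*(X_n/G_n;R)\cong H_*(\D S;R)
$$
taking $e$ to the generator of $\pi_0\D S=\mathbb N$. Now divide both sides by the ideal $(e-1)$. On each side this forms the direct limit of the homology of the components under multiplication by $e$. On the left the limit is the homology of $UW_\infty$ or $W_\infty$. On the right it is $H_*(\Omega_0^2\Sigma^2S;R)$, because $\D S\to\Omega^2\Sigma^2S$ is a group completion [S], [C].

This proves Theorem~\ref{unordered} for $UW_n$. For $W_n$ it remains to show that $M$ has the Poincar\'e series \eqref{rec}.

\section{Counting the Spheres.}\label{count}

Since $M$ is free, we can work over $\Q$. Symmetric algebras and Lie algebras are taken in the graded sense. For a bigraded vector space $N$ of positive weight, finite-dimensional in each weight, put
$$
L(N)=\bigoplus_{s\ge1}\bigl(\lambda(\{1,\dots,s\})\otimes N^{\otimes s}\bigr)_{\Sigma_s},
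$$
and let $aN$ denote $N$ with degrees raised by one. We use two standard facts from [C]:
$$
\bigoplus_kH_*(B_k;N^{\otimes k})\cong\Sym L(N),
$$
and $aL(N)$ is the free graded Lie algebra on $aN$. The weight $n$ part of $\Sym L(N)$ is the sum of the weight $n$ part of $N$ and a term depending only on lower weights. So the Poincar\'e series of $\Sym L(N)$ determines that of $N$.

\begin{prop}
In the twisted case, the Poincar\'e series of $M$ satisfies \eqref{rec}.
\end{prop}

\begin{proof}
By Proposition~\ref{chain}, $\bigoplus_nH_*(W_n;\Q)\cong\Sym L(M\otimes\Q)$. We compute the same Betti numbers a second time by taking coinvariants in Corollary~\ref{rep}. The reversals remove every shape in which some vertex is the target of an odd number of blocks, and act trivially on the other shapes. The permutations then remove the labels.

Let $N$ be the space contributed by one vertex together with everything attached to it by incoming arrows. A block of such vertices contributes $L(N)$. An arbitrary shape is an unordered collection of root blocks, so it contributes $\Sym L(N)$. A vertex has weight one, carries the exterior algebra on its class $\theta$, and receives an unordered collection of an even number of blocks, each with its arrow of degree one. Thus
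$$
\bigoplus_nH^*(W_n;\Q)\cong\Sym L(N),\qquad N\cong\Lambda(\theta)\otimes\Sym^{\rm even}\bigl(aL(N)\bigr),
$$
with $\Lambda(\theta)$ placed in weight one. The first formula shows that $N$ and $M$ have the same Poincar\'e series, which we call $v$.

By the Poincar\'e--Birkhoff--Witt theorem, symmetrization identifies $\Sym(aL(N))$ with the tensor algebra on $aN$. Under this identification the antipode acts on $\Sym^r$ by $(-1)^r$, so the even part is its fixed subspace. Let $u=tv$ be the Poincar\'e series of $aN$. The tensor algebra has series $1/(1-u)$.

The antipode reverses a word in a basis of $aN$, with the sign of the graded permutation and one further minus sign for each letter. Only palindromes contribute to its trace. A matched pair of letters of weight $n$ and degree $d$ contributes $(-1)^dx^{2n}t^{2d}$, and a middle letter contributes $-x^nt^d$. So the generating function of the traces is
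$$
\frac{1-u(x,t)}{1-u(x^2,-t^2)}=\frac{1-t\,v(x,t)}{1+t^2\,v(x^2,-t^2)} .
$$
Averaging this with $1/(1-u)$ gives the series of the fixed subspace. Multiplying by $x(1+t)$ gives \eqref{rec}.
\end{proof}

Equation \eqref{rec} determines the coefficient of $x^n$ from those of lower powers, so $M\cong V$. The weight $n$ part of $M$ lies in degrees at least $n-1$, so each $d_m$ is finite. This completes the proof of Theorem~\ref{unordered}.

\section{Duality and Dimension.}\label{dimension}

The wicket spaces are semialgebraic sets or quotients of these by finite groups acting freely and semialgebraically, so they have the homotopy types of finite complexes. Recall from [BE] that an extension of a duality group by a duality group is a duality group, the dimensions adding. Recall also that a torsionfree group is a duality group if and only if a given subgroup of finite index is one, and then the dimensions agree. In particular $PB_k$, an iterated extension of free groups, is a duality group of dimension $k-1$.

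\begin{proof}[Proof of Theorem~\ref{duality}]
Let $G=\pi_1\U_n$, and let $F$ be a planar forest with $k$ trees. The homotopy equivalence $r_F\colon N_F\to\Conf_k$ extends over $\U_n$, so $\pi_1N_F=PB_k$ injects into $G$. Thus $\Z G$ is a free module over $\Z PB_k$, and $H^*(N_F;\Z G)$ is torsionfree and concentrated in degree $k-1$. By \eqref{thom}, $H^*(O_k,O_{k+1};\Z G)$ is torsionfree and concentrated in degree
$$
(n-k)+(k-1)=n-1 .
$$
This degree does not depend on $k$, so the same is true of $H^*(\U_n;\Z G)$. Hence $G$ is a duality group of dimension $n-1$. By \eqref{fib}, $PH_n$ is an extension of $\Z^n$ by $G$, so it is a duality group of dimension $2n-1$. The torsionfree groups $UW_n$ and $W_n$ contain $G$ and $PH_n$ with finite index, which proves the first statement.

The hyperelliptic handlebody group is the centralizer of a hyperelliptic involution in the mapping class group of a handlebody of genus $g$. Put $n=g+1$. By [HK], its quotient by the involution is the image of the spherical wicket group in the mapping class group of the sphere with $2n$ marked points. By [BH, Section 6], this is also the image of $W_n$. Mapping class groups are virtually torsionfree, so it suffices to show that the image $\Gamma$ of $PH_n$ is a duality group of dimension $2n-3$.

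Let $K$ be the kernel of the map from $PB_{2n}$ to the mapping class group of the marked sphere. It is the fundamental group of the unit tangent bundle of the $2n$-punctured sphere, so $K\cong F_{2n-1}\times\Z$, a duality group of dimension two. An element of $K$ is isotopic to the identity on the sphere, fixing the marked points. Performing this isotopy in a collar extends it over the ball, preserving the arcs. Therefore $K\subset PH_n$, by the description of $W_n$ as a mapping class group in [BH, Section 5], and we have an extension
$$
1\to K\to PH_n\to\Gamma\to1 .
$$
The group $\Gamma$ has finite cohomological dimension, since it lies in the pure mapping class group of the marked sphere. It is of type $FP_\infty$, since $K$ and $PH_n$ are. So $K$ and $\Gamma$ are both of type $FP$. For an extension whose kernel and quotient are of type $FP$, the middle group is a duality group only if the kernel and quotient are [Bie, Theorem 9.10]. Thus $\Gamma$ is a duality group of dimension $(2n-1)-2=2g-1$.
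\end{proof}

Finally, a group of cohomological dimension $d\ge3$ which has a finite classifying space has a finite one of dimension $d$; see [Br, Theorem VIII.7.1]. So for $n\ge2$ there is a finite $K(W_n,1)$ of dimension $2n-1$, and for $n=1$ the circle will do. This argument gives existence only. The explicit cell structure envisaged in [BH] would be useful for finding the $2$-torsion that Theorem~\ref{unordered} leaves open.

\begin{thebibliography}{BMMM}

\bibitem[A]{A} V. I. Arnold, The cohomology ring of the colored braid group, {\em Math.\ Notes} 5 (1969), 138--140.

\bibitem[Bie]{Bie} R. Bieri, {\em Homological Dimension of Discrete Groups}, second edition, Queen Mary College Mathematics Notes, 1981.

\bibitem[BE]{BE} R. Bieri and B. Eckmann, Groups with homological duality generalizing Poincar\'e duality, {\em Invent.\ Math.}\ 20 (1973), 103--124.

\bibitem[Bir]{Bir} J. S. Birman, On the stable equivalence of plat representations of knots and links, {\em Canad.\ J.\ Math.}\ 28 (1976), 264--290.

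\bibitem[BMMM]{BMMM} N. Brady, J. McCammond, J. Meier and A. Miller, The pure symmetric automorphisms of a free group form a duality group, {\em J.\ Algebra} 246 (2001), 881--896.

\bibitem[BH]{BH} T. E. Brendle and A. Hatcher, Configuration spaces of rings and wickets, {\em Comment.\ Math.\ Helv.}\ 88 (2013), 131--162. arXiv:0805.4354.

\bibitem[Br]{Br} K. S. Brown, {\em Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[BL]{BL} A. Brownstein and R. Lee, Cohomology of the group of motions of $n$ strings in 3-space, {\em Contemp.\ Math.}\ 150 (1993), 51--61.

\bibitem[C]{C} F. R. Cohen, The homology of $\mathcal C_{n+1}$-spaces, $n\ge0$, in {\em The Homology of Iterated Loop Spaces}, Lecture Notes in Mathematics 533, Springer, 1976, 207--351.

\bibitem[G]{G} J. T. Griffin, Diagonal complexes and the integral homology of the automorphism group of a free product, {\em Proc.\ London Math.\ Soc.}\ 106 (2013), 1087--1120.

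\bibitem[H]{H} H. M. Hilden, Generators for two groups related to the braid group, {\em Pacific J.\ Math.}\ 59 (1975), 475--486.

\bibitem[HK]{HK} S. Hirose and E. Kin, The asymptotic behavior of the minimal pseudo-Anosov dilatations in the hyperelliptic handlebody groups, {\em Quart.\ J.\ Math.}\ 68 (2017), 1035--1069.

\bibitem[JMM]{JMM} C. Jensen, J. McCammond and J. Meier, The integral cohomology of the group of loops, {\em Geom.\ Topol.}\ 10 (2006), 759--784.

\bibitem[PW]{PW} D. Petersen and R. D. Wade, The handlebody group is a virtual duality group, arXiv:2405.15515.

\bibitem[S]{S} G. Segal, Configuration-spaces and iterated loop-spaces, {\em Invent.\ Math.}\ 21 (1973), 213--221.

\bibitem[T1]{T1} S. Tawn, A presentation for Hilden's subgroup of the braid group, {\em Math.\ Res.\ Lett.}\ 15 (2008), 1277--1293.

\bibitem[T2]{T2} S. Tawn, A presentation for the pure Hilden group, arXiv:0902.4840.

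\bibitem[W]{W} J. C. H. Wilson, Representation stability for the cohomology of the pure string motion groups, {\em Algebr.\ Geom.\ Topol.}\ 12 (2012), 909--931.

\end{thebibliography}

\end{document}
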